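\documentclass[11pt,a4paper]{article}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cover}{\mathcal N}
\newcommand{\Ld}{\Lambda}

\title{Minimization Yields Almost Bi-Lipschitz Euclidean Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fukano proved that the metric spaces with an almost bi-Lipschitz embedding
into a Euclidean space are exactly the almost homogeneous ones. We give a
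short elementary proof, for every logarithmic exponent $\gamma>1$ and with
the same target dimension. At each scale and in each coordinate we add a
small Lipschitz function that leaves as few pairs of points unseparated as
possible. One comparison argument for this minimizer replaces both the
Gumbel variables and the Lov\'asz local lemma of the original proof.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a simpler proof of Fukano's theorem \cite{Fukano} that
every almost homogeneous metric space has a Lipschitz map into a Euclidean
space which contracts distances by at most a power of their logarithm.

Doubling spaces need not have bi-Lipschitz Euclidean embeddings
\cite{Laakso,Semmes}, although their snowflakes do by Assouad's theorem
\cite{Assouad}. Olson and Robinson \cite{OR} showed that a logarithmic loss
is enough to embed any almost homogeneous space in Hilbert space. The
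question of a finite-dimensional target was raised in \cite{OR,MR} and
settled in \cite{Fukano}, which contains the only earlier proof known to us.

We prove the following statements, which are Theorems~1.1 and~1.2 and
Corollary~1.3 of \cite{Fukano}. The terms are defined in
Section~\ref{sec:prelims}.

\begin{theorem}\label{thm:char}
A metric space is almost homogeneous precisely when it has a
$\gamma$-almost bi-Lipschitz embedding into $\R^N$ for some $\gamma\geq0$
and some positive integer $N$.
\end{theorem}

The necessity of almost homogeneity is a volume estimate that goes back to
\cite{OR}. Sufficiency holds in a quantitative form.

\begin{theorem}\label{thm:quant}
Let $X$ be an $(M,s,\alpha,\beta)$-almost homogeneous metric space, let
$h:=\alpha+\beta$, and let $N$ be a positive integer. If
\begin{equation}\label{eq:cond}
 \gamma>1,\qquad N>3s+\frac{4(s+h)}{\gamma-1},
\end{equation}
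then there is a $\gamma$-almost bi-Lipschitz embedding $X\to\R^N$ whose
constants depend only on $M,s,\alpha,\beta,\gamma,N$.
\end{theorem}

\begin{corollary}\label{cor:doubling}
If $K\geq2$, $\gamma>1$ and $N>(3+4/(\gamma-1))\log_2K$, then each
$K$-doubling space has a $\gamma$-almost bi-Lipschitz embedding into $\R^N$
whose constants depend only on $K,\gamma,N$.
\end{corollary}

We keep the outer scheme of \cite{Fukano}. A finite subspace is embedded by
a sum of small Lipschitz corrections along a sparse sequence of scales,
separation is tested on pairs from a fine net, and compactness gives the
general case. The main exponents are also taken from there. The difficulty
is to find the correction at one scale. Fukano takes a maximum of cones with
random Gumbel heights. This needs a second net with an overlap bound,
density and tail estimates, truncation by conditioning, a dependency graph
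and the Lov\'asz local lemma. The local lemma plays a similar role in
\cite{ABN,NN,Ryoo}. David and Snipes \cite{DS} avoid it for snowflakes of
doubling spaces by choosing the coefficients of bump functions greedily.
They use the bounded overlap of the bumps, which can fail in an almost
homogeneous space.

Here the whole random construction is replaced by Lemma~\ref{lem:min}.
Among all small Lipschitz corrections of one coordinate we take one that
minimizes the \emph{total} number of unseparated pairs. It then leaves few
unseparated pairs near \emph{every} point, since otherwise we could improve
it by making it constant on a ball. After $N$ coordinates the number of
pairs left at each point is less than one.

The passage from a global minimum to a local bound is an old idea, familiar
from Lov\'asz's theorem on vertex partitions of graphs \cite{Lovasz}. Our
model is Papasoglu's bound for asymptotic dimension
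\cite[Section~2]{Papasoglu}. He shows that a minimal separating set is
sparse in every ball, and he iterates this on shrinking balls. What we add
is a version of this argument for Lipschitz functions and pairs of points.

Section~\ref{sec:prelims} fixes the terminology and
Section~\ref{sec:proof} contains all the proofs. No result of the papers
cited above is used in them.

\section{Preliminaries}\label{sec:prelims}

In a metric space $(X,d)$, the open ball with center $x$ and radius $R$ is
denoted by $B(x,R)$. The least number of open $\rho$-balls of $X$ that cover
a set $A$ is denoted by $\cover(A,\rho)$. We write $\Ld(t):=1+|\log t|$ for
$t>0$, with the natural logarithm.

\begin{definition}[{\cite{OR}, in the normalization of \cite{Fukano}}]
Given $M\geq1$ and $s,\alpha,\beta\geq0$, the space $X$ is
\emph{$(M,s,\alpha,\beta)$-almost homogeneous} if
\begin{equation}\label{eq:ah}
 \cover(B(x,R),\rho)\leq M(R/\rho)^s\Ld(R)^\alpha\Ld(\rho)^\beta
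 \qquad(x\in X,\ 0<\rho<R),
\end{equation}
and \emph{almost homogeneous} if this holds for some parameters. It is
\emph{$K$-doubling} if $\cover(B(x,R),R/2)\leq K$ for all $x$ and $R$.
\end{definition}

\begin{definition}[\cite{OR}]
A \emph{$\gamma$-almost bi-Lipschitz embedding} with constants $c,C>0$ is a
map $F:X\to\R^N$ such that
\begin{equation}\label{eq:abl}
 c\,\frac{d(x,y)}{\Ld(d(x,y))^\gamma}\leq\norm{F(x)-F(y)}_2\leq C\,d(x,y)
 \qquad(x\neq y).
\end{equation}
\end{definition}

A set is \emph{$\eta$-separated} if its distinct points are at least $\eta$
apart. An open $\eta/2$-ball contains at most one point of such a set. If
$S$ is a maximal $\eta$-separated subset of $A$, then the open $\eta$-balls
centered in $S$ cover $A$.

\section{Euclidean embeddings}\label{sec:proof}

Fix $X$, $\gamma$ and $N$ as in Theorem~\ref{thm:quant}. Lipschitz
constants of maps into $\R^N$ refer to the norm $\norm{\cdot}_\infty$. The
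construction has a parameter $T\geq4$. The phrase \emph{for large $T$} means
for all $T$ above a threshold that depends only on
$M,s,\alpha,\beta,\gamma,N$.

\subsection{Scales}

\begin{definition}\label{def:scales}
Let $a:=(\gamma-1)/2$ and $b:=2h+(2+3a)s$. By \eqref{eq:cond} we have
$aN>b$, so we can fix $\varepsilon\in(0,a)$ with $(a-\varepsilon)N>b$.
Starting from any $r_0>0$, define for $n\geq0$
\begin{gather*}
 \ell_n:=T+|\log r_n|,\qquad r_{n+1}:=r_n\ell_n^{-a},\\
 \lambda_n:=\ell_n^{-1-\varepsilon},\qquad U_n:=\lambda_nr_{n+1},\qquad
 \eta_n:=r_n\ell_n^{-\gamma}=r_{n+1}\ell_n^{-1-a}.
\end{gather*}
\end{definition}

The $n$th correction will be $\lambda_n$-Lipschitz and of size at most
$U_n$. It will separate by $2\eta_n$ any two points whose distance lies in
$(r_{n+1},r_n]$.

\begin{lemma}\label{lem:scales}
For large $T$, the sequence $(r_n)$ decreases to $0$, and
\[
 \sum_{j\geq0}\lambda_j\leq1,\qquad
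 \sum_{j>n}U_j\leq\eta_n\quad(n\geq0).
\]
\end{lemma}

\begin{proof}
Once $a\log T\geq1$, the number $\log r_n$ drops by at least $1$ at each
step. So $r_n\downarrow0$, and each interval $[k,k+1)$ contains
$|\log r_n|$ for at most two indices $n$. Therefore
$\sum_j\lambda_j\leq2\sum_{k\geq0}(T+k)^{-1-\varepsilon}\leq1$ for large
$T$. For large $T$ we also have
$\ell_{n+1}\geq\ell_n-a\log\ell_n\geq\ell_n/2$, and hence
\[
 U_{n+1}=r_{n+1}\ell_{n+1}^{-1-a-\varepsilon}
 \leq2^{1+a}T^{-\varepsilon}\eta_n\leq\eta_n/2\leq U_n/2 .
\]
The last step uses $\varepsilon<a$. It follows that
$\sum_{j>n}U_j\leq2U_{n+1}\leq\eta_n$.
\end{proof}

\subsection{Separation at one scale}

A \emph{pair} is a set of two points. For a set $P$ of pairs in a metric
space, let $P[z,t]$ consist of the pairs in $P$ that contain a point $u$
with $d(u,z)\leq t$.

\begin{lemma}\label{lem:min}
Let $P$ be a set of pairs in a finite metric space $E$. Let $g:E\to\R$ and
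$\lambda,\rho,\delta>0$. Among the $\lambda$-Lipschitz functions
$E\to[0,\lambda\rho]$, let $f$ minimize the cardinality of
\[
 P_f:=\bigl\{\{u,v\}\in P:\ |(g+f)(u)-(g+f)(v)|<\delta\bigr\}.
\]
If $t\geq0$ and $d(u,v)>2(t+\rho)$ for all $\{u,v\}\in P$, then
\[
 \card{P_f[z,t]}\leq\frac{4\delta}{\lambda\rho}\,\card{P[z,t+\rho]}
 \qquad(z\in E).
\]
\end{lemma}

\begin{proof}
Put $\psi(x):=\lambda\max\{0,d(x,z)-t\}$. For $w\in[0,\lambda\rho]$ we
compare $f$ with
\[
 f_w:=\max\bigl\{w-\psi,\ \min\{f,\ w+\psi\}\bigr\}.
\]
This function is $\lambda$-Lipschitz. Its value at $x$ is the point of
$[w-\psi(x),w+\psi(x)]$ nearest to $f(x)$. This value lies between $w$ and
$f(x)$, so $f_w$ maps into $[0,\lambda\rho]$. We also see the following.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item If $d(x,z)>t+\rho$, then $\psi(x)>\lambda\rho$ and so $f_w(x)=f(x)$.
\item If $f_w(x)$ is neither of the endpoints $w\pm\psi(x)$, then
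$f_w(x)=f(x)$ and $d(x,z)>t$.
\end{enumerate}

Each pair in $Q:=P[z,t+\rho]$ can be written as $\{u,v\}$ with
$d(u,z)\leq t+\rho<d(v,z)$. Let $Q_w$ be the set of pairs in $Q$ for which
\[
 |g(u)+w\pm\psi(u)-g(v)-f(v)|<\delta
\]
holds with at least one sign. For a given pair, this confines $w$ to two
intervals of length $2\delta$. Thus
$\int_0^{\lambda\rho}\card{Q_w}\,dw\leq4\delta\card Q$, and we can fix $w$
with $\card{Q_w}\leq4\delta\card Q/(\lambda\rho)$.

Consider a pair in $P_{f_w}\setminus Q_w$. If it is not in $Q$, then (a)
applies to both of its points. If it is in $Q$, then (a) applies to $v$, and
(b) applies to $u$ because otherwise the pair would be in $Q_w$. In either
case $f_w=f$ at both points, and both are farther than $t$ from $z$. So the
pair belongs to $P_f\setminus P_f[z,t]$. Minimality now gives
\[
 \card{P_f}\leq\card{P_{f_w}}\leq\card{Q_w}+\card{P_f}-\card{P_f[z,t]},
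\]
and hence $\card{P_f[z,t]}\leq\card{Q_w}$.
\end{proof}

A minimizer always exists, since $\card{P_f}$ is a nonnegative integer. We
now use one minimizer for each coordinate.

\begin{lemma}\label{lem:sep}
For large $T$ the following holds. Let $E\subseteq X$ be finite, let
$G:E\to\R^N$ be $1$-Lipschitz, and let $n\geq0$. Then some
$\lambda_n$-Lipschitz map $H:E\to[0,U_n]^N$ satisfies
\[
 \norm{(G+H)(x)-(G+H)(y)}_\infty\geq2\eta_n
 \qquad(x,y\in E,\ r_{n+1}<d(x,y)\leq r_n).
\]
\end{lemma}

\begin{proof}
Write $\ell,\lambda,\eta,R,r$ for $\ell_n,\lambda_n,\eta_n,r_n,r_{n+1}$.
Then $r/\eta=\ell^{1+a}\geq4$ and $R/\eta=\ell^{1+2a}$. Take a maximal
$\eta$-separated subset $S$ of $E$ and put
\[
 P_0:=\bigl\{\{u,v\}\subseteq S:\ r/2<d(u,v)<2R\bigr\},\qquad
 \rho:=\frac r{4N},\qquad\delta:=6\eta .
\]

Let $z\in E$. A pair in $P_0[z,N\rho]$ has one point in $B(z,r)$ and the
other in $B(z,3R)$. For $\eta/2\leq t\leq3R$ we have
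$\Ld(t)\leq1+\log3+|\log R|+\gamma\log\ell\leq(1+\gamma)\ell$. Covering the
two balls by $\eta/2$-balls, we obtain from \eqref{eq:ah}
\[
 \card{P_0[z,N\rho]}
 \leq M^2\Bigl(\frac{2r}\eta\Bigr)^s\Bigl(\frac{6R}\eta\Bigr)^s
       \bigl((1+\gamma)\ell\bigr)^{2h}
 =C_0\ell^b,\qquad C_0:=12^sM^2(1+\gamma)^{2h}.
\]

Let $G=(g_1,\ldots,g_N)$. For $i=1,\ldots,N$ in turn, let $f_i$ be a
minimizer in Lemma~\ref{lem:min} for $P_{i-1}$ and $g_i$, and put
$P_i:=(P_{i-1})_{f_i}$. Then $H:=(f_1,\ldots,f_N)$ is $\lambda$-Lipschitz
with values in $[0,U_n]^N$. Since $2N\rho=r/2$, the lemma applies at step
$i$ with $t=(N-i)\rho$. Its factor is
$4\delta/(\lambda\rho)=96N\ell^{\varepsilon-a}$. Together the $N$ steps give
\[
 \card{P_N[z,0]}\leq(96N\ell^{\varepsilon-a})^N\card{P_0[z,N\rho]}
 \leq C_0(96N)^N\ell^{\,b-(a-\varepsilon)N}.
\]
The last exponent is negative and $\ell\geq T$, so the bound is less than
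$1$ for large $T$. As $z$ is arbitrary, $P_N$ is empty. Thus $G+H$ separates
each pair of $P_0$ by at least $6\eta$ in some coordinate.

Now let $r<d(x,y)\leq R$. Pick $u,v\in S$ with $d(x,u)<\eta$ and
$d(y,v)<\eta$. Then $\{u,v\}\in P_0$ because $2\eta\leq r/2$. The map $G+H$
is $2$-Lipschitz, so it separates $x$ and $y$ by at least
$6\eta-4\eta=2\eta$.
\end{proof}

\subsection{Finite subspaces}

Fix $T\geq\gamma$ large enough for Lemmas~\ref{lem:scales}
and~\ref{lem:sep}. It depends only on $M,s,\alpha,\beta,\gamma,N$, and in
particular not on $r_0$.

\begin{proposition}\label{prop:finite}
Each finite set $E\subseteq X$ has a map $F:E\to\R^N$ with
\begin{equation}\label{eq:finite}
 \frac{d(x,y)}{(T+|\log d(x,y)|)^\gamma}
 \leq\norm{F(x)-F(y)}_\infty\leq d(x,y)\qquad(x,y\in E,\ x\neq y).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\card E\geq2$. Take $r_0:=\diam E$. For $n=0,1,\ldots$ let
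$H_n$ be given by Lemma~\ref{lem:sep} for $G=\sum_{j<n}H_j$. By
Lemma~\ref{lem:scales} these partial sums are $1$-Lipschitz, as required,
and they converge to a $1$-Lipschitz map $F$.

Given $x\neq y$, choose $n$ with $r_{n+1}<d(x,y)\leq r_n$. The sum
$\sum_{j\leq n}H_j$ separates $x$ and $y$ by at least $2\eta_n$, while
$\sum_{j>n}H_j$ takes values in $[0,\eta_n]^N$. Therefore
\[
 \norm{F(x)-F(y)}_\infty\geq\eta_n=\frac{r_n}{(T+|\log r_n|)^\gamma}.
\]
This implies \eqref{eq:finite}, because $t\mapsto t/(T+|\log t|)^\gamma$ is
nondecreasing when $T\geq\gamma$.
\end{proof}

\subsection{General metric spaces}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
We may assume that $X$ contains a point $o$. By Tychonoff's theorem the
space $\Omega:=\prod_{x\in X}[-d(x,o),d(x,o)]^N$ is compact. For a finite
set $E\ni o$, the maps in $\Omega$ that satisfy \eqref{eq:finite} on $E$
form a closed set $\Omega_E$. It is nonempty: translate the map of
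Proposition~\ref{prop:finite} to vanish at $o$ and extend it by zero. Since
$\Omega_{E\cup E'}\subseteq\Omega_E\cap\Omega_{E'}$, some $F$ belongs to
every $\Omega_E$. As $T+|\log t|\leq T\Ld(t)$, this map satisfies
\eqref{eq:abl} with $c=T^{-\gamma}$ and $C=\sqrt N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:doubling}]
Halving the radius $\lceil\log_2(R/\rho)\rceil$ times gives \eqref{eq:ah}
with parameters $(K,\log_2K,0,0)$. Now use Theorem~\ref{thm:quant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Almost homogeneous spaces embed by Theorem~\ref{thm:quant}. Conversely, let
$X$ be any metric space with a map $F$ satisfying \eqref{eq:abl}. Let
$0<\rho<R$ and let $S\subseteq B(x,R)$ be $\rho$-separated. On $[\rho,2R]$
the function $\Ld$ is at most $2\Ld(R)\Ld(\rho)$. So the images of distinct
points of $S$ are at least $\sigma:=c\rho\,(2\Ld(R)\Ld(\rho))^{-\gamma}$
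apart. The open Euclidean $\sigma/2$-balls around these images are disjoint
and lie in a ball of radius $CR+\sigma/2$. Comparing volumes gives
\[
 \card S\leq\Bigl(1+\frac{2CR}\sigma\Bigr)^N
 \leq\Bigl(1+\frac{2^{1+\gamma}C}c\Bigr)^N\Bigl(\frac R\rho\Bigr)^N
 \Ld(R)^{\gamma N}\Ld(\rho)^{\gamma N}.
\]
If $S$ has the largest possible cardinality, then the $\rho$-balls centered
in $S$ cover $B(x,R)$. Hence $X$ is almost homogeneous.
\end{proof}

\end{document}
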